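\documentclass[11pt]{llncs}
\usepackage{amssymb,amsmath,geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}
\def\eps{\varepsilon}
\def\Ot{\widetilde{O}}

\title{Weighted Tardy Jobs in\\ Truly Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Given $n$ jobs with processing times, weights and due dates, the $1||\sum w_jU_j$ problem asks for a single-machine schedule that minimizes the total weight of tardy jobs. The 1969 algorithm of Lawler and Moore takes time $O(n\cdot d_{max})$, where $d_{max}$ is the largest due date. We solve the problem in randomized time $\Ot((n+d_{max})^{2-\eps})$ for a constant $\eps>0$. We do so by showing that it is subquadratically equivalent to $(\min,+)$-convolution, which answers a question of Jansen, Schumacher and Wambsganz. We then turn to the gap between $n\cdot P_{max}$ and $n^2\cdot P_{max}$ left by Abboud, Bringmann, Hermelin and Shabtay, where $P_{max}$ is the largest processing time. We solve three of their problems, including $1||\sum w_jU_j$, in time $\Ot(n\cdot P_{max}^{1.98})$. For a fourth, we show that time $\Ot(n\cdot P_{max})$ would require a breakthrough in finding cliques.
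\end{abstract}

\section{Introduction}

Minimizing the total weight of tardy jobs, denoted $1||\sum w_jU_j$, is among the oldest problems in scheduling theory: Given $n$ jobs, where job $j$ has a processing time $p_j$, a weight $w_j$ and a due date $d_j$, order them on one machine so that the jobs finishing after their due dates weigh as little as possible. It is the Job Sequencing problem of Karp~\cite{Karp}, and with a common due date it is exactly Knapsack. This paper asks how much harder Knapsack becomes once every item has its own deadline.

Write $d_{max}=\max_j d_j$, $P=\sum_j p_j$ and $P_{max}=\max_j p_j$. The dynamic program of Lawler and Moore~\cite{LM} takes time $O(n\cdot\min\{d_{max},P\})$. Faster algorithms are known when $w_j=p_j$~\cite{FW} and when there are few distinct due dates~\cite{HMS}, and the multi-machine version of the program has been improved as well~\cite{BHKS}. For the general problem, Jansen, Schumacher and Wambsganz~\cite{JSW} recently obtained time\footnote{Throughout, $\Ot()$ hides factors polylogarithmic in $n$ and in the input numbers. Randomized algorithms succeed with high probability.} $\Ot(n+d_{max}^2)$. All of these bounds are quadratic or worse on general instances with $d_{max}=\Theta(n)$.

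For some years this was explained by $(\min,+)$-convolution, which is subquadratically equivalent to Knapsack~\cite{CMWW,KPS} and was conjectured to need quadratic time. Alman and Vassilevska Williams~\cite{AV} have now refuted this conjecture. We fix a constant $\rho\in[1.9,2)$ such that two integer sequences of length $m$ can be convolved in time $\Ot(m^\rho)$; one may take $\rho=1.9602$, see~\cite{Zhou}. Knapsack therefore has a truly subquadratic algorithm. However, the reduction from Knapsack regroups the items at random, which due dates forbid. Whether $1||\sum w_jU_j$ also reduces to $(\min,+)$-convolution is posed as an open problem in~\cite{JSW}.

\subsection{A subquadratic algorithm for weighted tardy jobs}

Our main result gives such a reduction. The converse direction is known~\cite{CMWW,KPS}, so the two problems are subquadratically equivalent.

\begin{theorem}[Subquadratic time]\label{thm:main}
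$1||\sum w_jU_j$ can be solved in randomized time $\Ot((n+d_{max})^{2-\eps})$, where $\eps=(2-\rho)^3/6912$.
\end{theorem}

The constant $\eps$ is tiny, and we have not tried to optimize it. The proof has two steps. We first round most due dates down by less than the length of their jobs, so that jobs can be processed in batches. We show that a job needs its original due date only at a moment where the schedule splits into two independent parts, and we compute the best schedules ending at such moments separately. The second step is an algorithm that adds a batch of jobs to an \emph{arbitrary} dynamic programming table polynomially faster than adding them one by one.

Both steps use exchange arguments based on the dense Subset Sum theorem of Bringmann and Wellnitz~\cite{BW}. Using such arguments to separate items near the greedy threshold from items far from it is an idea from recent Knapsack algorithms~\cite{Bri,CLMZ,Jin}.

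\subsection{Bounds in terms of the maximum processing time}

Abboud, Bringmann, Hermelin and Shabtay~\cite{ABHS} reduced AND Subset Sum to eight scheduling problems, and so excluded time $\Ot(n+P_{max}\cdot n^{1-\eps})$ for them under $\forall\exists$-SETH.\footnote{This hypothesis implies SETH, whose refutation was announced recently~\cite{OAI}. Nothing below relies on either hypothesis.} The upper bound they list is $O(P\cdot n)$, which is cubic in their example regime $P_{max}=\Theta(n)$. They asked whether these problems have $\Ot(n\cdot P_{max})$-time algorithms or higher lower bounds. The related question for Subset Sum has since been answered up to a subpolynomial factor~\cite{CMZ,JM}. For three of their problems we give what are, to our knowledge, the first truly subcubic algorithms in this regime.

\begin{theorem}[Subcubic time]\label{thm:P}
The problems $1||\sum w_jU_j$,\; $1|Rej\le R|T_{max}$\; and\; $1|r_j\ge0,Rej\le R|C_{max}$ can be solved
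\begin{itemize}
\item in randomized time $\Ot(P\cdot P_{max}^{2-2/\rho})$, which is $\Ot(n\cdot P_{max}^{1.98})$ for $\rho=1.9602$, and
\item in deterministic time $\Ot(P\cdot p_\#)\le\Ot(P^{3/2})$, where $p_\#$ is the number of distinct processing times.
\end{itemize}
\end{theorem}

This falls short of $\Ot(n\cdot P_{max})$, which remains open for these three problems. For another problem on the list we give evidence that this running time is impossible.

\begin{theorem}[Hardness with rejection]\label{thm:lower}
If $1|Rej\le R|\sum U_j$ can be solved in time $\Ot(n\cdot P_{max}^{c})$, then for every fixed $k$, Minimum-Weight $3k$-Clique on $v$ vertices can be solved in time $\Ot(v^{(1+c)k+1})$.
\end{theorem}

For $c=1$ this is $\Ot(v^{2k+1})$. Unless the matrix multiplication exponent $\omega$ equals $2$, for large $k$ this beats even the bound $v^{\omega k+o(1)}$ for unweighted cliques~\cite{NP}. Moreover, the hypothesis that combinatorial algorithms cannot find cliques polynomially faster than brute force excludes combinatorial algorithms for every $c<2$.

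\section{From Weighted Tardy Jobs to $(\min,+)$-Convolution}

This section proves Theorem~\ref{thm:main}. After collecting known tools, we give the reduction assuming a fast batch update, which we then develop in Section~\ref{sec:batch}.

\subsection{Notation and tools}

We index jobs by nondecreasing due date, call $p_j$ the \emph{size} of job $j$, and assume $1\le p_j\le d_j$ and $w_j\ge0$. We write $p(S)$ and $w(S)$ for the total size and weight of a set $S$. A set is \emph{feasible} if all its jobs can be completed on time, that is, if $p(\{j\in S:d_j\le t\})\le t$ for all $t\ge0$. We seek a feasible set of maximum weight. To break ties, let $\hat w_j=w_j+\xi jp_j$ for an infinitesimal $\xi>0$. The \emph{efficiencies} $\hat w_j/p_j$ are then distinct, and maximizing $\hat w$ also maximizes $w$.

A \emph{table} maps an interval of integers to $\mathbb Z\cup\{-\infty\}$, and is $-\infty$ elsewhere. For tables $A,f$ and a set of jobs $I$, let
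\[
(A\star f)[t]=\max_\Delta\big(A[t-\Delta]+f[\Delta]\big),\qquad
(A\oplus I)[t]=\max_{X\subseteq I}\big(A[t-p(X)]+w(X)\big).
\]
The \emph{profile} of $I$ maps $\Delta$ to the maximum weight of a subset of $I$ of size exactly $\Delta$. We use three standard facts.
\begin{itemize}
\item[(F1)] If all jobs in $I$ have the same size, then $A\oplus I$ can be computed in time linear in the table lengths, after sorting $I$~\cite{SMAWK,AT}.
\item[(F2)] Tables of lengths $\Lambda$ and $q$ can be convolved in time $\Ot((\Lambda+q)q^{\rho-1})$, by cutting the first into pieces of length $q$.
\item[(F3)] The profile of $I$ on $[0,q]$ can be computed in randomized time $\Ot(|I|+q^\rho)$~\cite{CMWW}. Exact sizes and negative weights are handled by adding a large multiple of $p_j$ to each $w_j$.
\end{itemize}
We also need the following weakening of~\cite[Theorem~4.2]{BW}. Here $\Sigma(X)$ is the sum of $X$.

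\begin{theorem}[\cite{BW}]\label{thm:BW}
There is a constant $c_0\ge1$ with the following property. Let $X$ be a set of positive integers, each at most $s$, with $|X|^2\ge c_0s\log(2s)$. Suppose that for every $d>1$, more than $c_0s/|X|$ elements of $X$ are not divisible by $d$. Then every integer in $[c_0s^2/|X|,\ \Sigma(X)-c_0s^2/|X|]$ is a subset sum of $X$.
\end{theorem}

In the next two lemmas, $s$ exceeds a suitable constant and $r\ge s^{0.7}$. They are variants of arguments in~\cite{BW,CLMZ}.

\begin{lemma}\label{lem:packet}
Given $X\subseteq\{1,\dots,s\}$ with $|X|=r$, we can find in time $\Ot(s)$ a set $Y\subseteq X$ with $|X\setminus Y|\le\sqrt s\log s$ and a common divisor $d\le2s/r$ of $Y$ such that the following holds. If $Y'\subseteq Y$ and $|Y\setminus Y'|\le\sqrt s/2$, then every multiple of $d$ in $[2c_0s^2/r,\ \Sigma(Y')-2c_0s^2/r]$ is a subset sum of $Y'$.
\end{lemma}

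\begin{proof}
Start with $Y=X$ and $d=1$. While there is a $d'>1$ such that $dd'$ divides all but at most $\sqrt s$ elements of $Y$, discard these elements and replace $d$ by $dd'$. There are at most $\log s$ rounds. At least $r/2$ multiples of $d$ always remain, so $d\le2s/r$, and only $d'\le 2s/r$ need be tried. At the end, apply Theorem~\ref{thm:BW} to $Y'/d$. This set has at least $r/2$ elements, all at most $s/d$, and more than $\sqrt s/2$ non-multiples of each $d'>1$. \qed
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $c_1=2c_0+2$, and let $U,V$ be sets of jobs of size at most $s$. If $U$ has at least $r$ distinct sizes and $p(V)\ge c_1s^2/r$, then there are nonempty $U'\subseteq U$ and $V'\subseteq V$ with $p(U')=p(V')\le c_1s^2/r$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:packet} to $r$ distinct sizes from $U$. Any $d$ jobs contain a nonempty subset whose total size is divisible by $d$. Move such subsets from $V$ to $V'$ until $p(V')\ge2c_0s^2/r$. Since $ds\le2s^2/r$, this is possible and ends with $p(V')\le c_1s^2/r$. As $\Sigma(Y)\ge r^2/8\ge2c_1s^2/r$, the number $p(V')$ is a subset sum of $Y$. \qed
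\end{proof}

\subsection{Main construction}

Let $\delta=(2-\rho)/6\le1/60$. Our construction uses the following tool, proved in Section~\ref{sec:batch}.

\begin{theorem}[Batch update]\label{thm:batch}
Given a table $A$ on $[0,\Lambda]$ and a set $I$ of jobs of size at most $s\le\Lambda$, we can compute $A\oplus I$ on $[0,\Lambda]$ in randomized time $\Ot(\Lambda\cdot(|I|+s)/s^\delta)$.
\end{theorem}

Let $N$ be $n+d_{max}$ rounded up to a power of two; we may assume that it is large. Fix powers of two $L=\Theta(N^{\delta^2/32})$ and $L_*=\Theta(N^{\delta/4})$, so that $L_*^\delta=\Theta(L^8)$. Put $W=N/L^3$ and $\ell_*=N/L_*^3$. Our goal is time $\Ot(N^2/L^\delta)$, which is the bound in Theorem~\ref{thm:main}. Let $S$ be a feasible set maximizing $\hat w$.

\subsubsection{Classifying the jobs.}
A job is \emph{tiny} if $p_j\le L$, \emph{large} if $p_j>N/L^7$, and \emph{medium} otherwise. For a power of two $s$, \emph{class} $s$ consists of the medium jobs with size in $(s/2,s]$. A feasible set has fewer than $K=2N/s$ jobs of this class.

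For each class $s>N^{1/8}$, a \emph{cell} consists of its jobs with due date in an interval $[iW,(i+1)W)$. Let $r=\lceil\max\{s^{0.7},c_1s^2/W\}\rceil$. In each cell, the $K$ most efficient jobs of each size are \emph{candidates}, and the $(r+1)K$ most efficient candidates are \emph{special} (all of them, if there are fewer). Class $s$ has $O(L^3rK)=O(N/L^8+sL^6)$ special jobs. Hence
\begin{equation}\label{eq:special}
\text{there are $\Ot(N/L)$ special jobs, and only $\Ot(N/L^8)$ of size at most $\ell_*$.}
\end{equation}

\begin{lemma}\label{lem:cell}
In each cell, the non-special jobs of $S$ have total size at most $3W$.
\end{lemma}

\begin{proof}
Fix an on-time schedule of $S$. The jobs of the cell that finish after time $iW$ have total size at most $W+s\le2W$. Let $V$ be the set of non-special jobs of the cell that finish by time $iW$. Any subset of $V$ can be replaced by unused jobs of the cell with the same total size, since these are due at time $iW$ or later.

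Every job in $V$ is a candidate, as otherwise an unused candidate of the same size would be better. So if $V\ne\emptyset$, then at least $rK$ special jobs of the cell are unused. They have at least $r$ distinct sizes and are more efficient than all jobs in $V$. Lemma~\ref{lem:exchange} and the optimality of $S$ give $p(V)<c_1s^2/r\le W$. \qed
\end{proof}

\subsubsection{Rounding the due dates.}
Tiny and special jobs are called \emph{single}, and for them we put $b_j=d_j$. Every other job has a \emph{period} $\ell$, equal to $s/2$ in class $s$ and to $\ell_*$ for large jobs, and $b_j$ is $d_j$ rounded down to a multiple of $\ell$. The period is smaller than the size, so
\begin{equation}\label{eq:round}
b_j\le d_j<b_j+p_j .
\end{equation}
A \emph{batch} consists of all non-special jobs of one class, or of all large jobs, that share a value $b_j=b$. We call $b$ its \emph{date}.

Choose integers $e_j\in[b_j,d_j]$ for $j\in S$, with minimum sum, such that $S$ is feasible for the due dates $e_j$. Call $j$ \emph{critical} if $e_j>b_j$, and let $S_{<t}=\{i\in S:e_i<t\}$.

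\begin{lemma}\label{lem:critical}
Let $j$ be critical and $t=e_j$. Then $p(S_{<t})=t-p_j<b_j$, no other job of $S$ has $e_i=t$, and no critical job has $b_j<e_i<t$.
\end{lemma}

\begin{proof}
Lowering $e_j$ by one must violate the constraint at time $t-1$, so $p(S_{<t})+p_j\ge t$. The constraint at time $t$ forces equality and leaves no room for another job with $e_i=t$. By~\eqref{eq:round} we have $t-p_j<b_j$. Applying the equality to a critical job $i$ with $e_i<t$ gives $e_i\le p(S_{<t})<b_j$. \qed
\end{proof}

\subsubsection{The algorithm.}
We maintain a \emph{main table} $A$, whose only finite entry at the start is $A[0]=0$. For $t=0,1,\dots,d_{max}$ we perform two steps.
\begin{enumerate}
\item Set $A[t]$ to the largest \emph{proposal} for time $t$, as defined below, if there is one.
\item Process the single jobs and batches with date $t$, in any order. Processing $I$ replaces $A$ by $A\oplus I$, truncated to $[0,t]$.
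\end{enumerate}
Finally, we output the largest entry of $A$.

Proposals account for critical jobs. Just before a batch $I$ with date $b$ and period $\ell$ is processed, we copy $A$ into one or more \emph{side tables}. They live until the end of time $b+\ell-1$. They receive all other single jobs and batches processed during their life, are always truncated to $[0,b]$, and are not affected by Step~1. They make proposals at the times $b<t<b+\ell$ as follows.

\smallskip
\emph{Medium batches.} There is one side table $C$. Let $W_I=3W$ if the class has $s>N^{1/8}$, and $W_I=p(I)$ otherwise. A batch of the first kind lies in one cell, so $p(S\cap I)\le W_I$ in both cases. For $\Delta\le W_I$, let $f_t[\Delta]$ be the maximum weight of a subset of $I$ of size $\Delta$ that contains a job with $d_j\ge t$. The proposal is $(C\star f_t)[t]$.

\smallskip
\emph{Large batches.} We use color coding~\cite{AYZ}. Color $I$ at random with $L^7$ colors, $O(\log N)$ times independently. As $S$ has fewer than $L^7$ large jobs, with high probability each $j\in S\cap I$ lies in a color class $Z$ with $S\cap Z=\{j\}$. Let $E$ be the set of unprocessed special jobs with $p_i>\ell_*$ and $d_i<b+\ell_*$. Each color class $Z$ gets a side table $C_Z$. This table receives $(I\setminus Z)\cup E$ at once, and skips the jobs of $E$ when they are processed later. The proposals are $C_Z[t-p_j]+w_j$ for all $j\in Z$ with $d_j\ge t$.

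\begin{lemma}\label{lem:correct}
With high probability, the algorithm outputs $w(S)$.
\end{lemma}

\begin{proof}
We first show that the output is at most $w(S)$. The invariant is that every finite entry at a position $y$, in any table, is the weight of a feasible set of size $y$. Each job $i$ of this set either has been received by the table (possibly before copying), or is special and satisfies $y+p_i>d_i$.

A table that receives a job $i$ is truncated at a position at most $d_i$. So $i$ is on time when appended, and by the invariant it is never appended to a set that contains it. A proposal combines a set from a side table with jobs of $I$ that this table has not received, one of which, $j$, has $d_j\ge t$. Append these jobs with $j$ last. The others finish by time $t-p_j<b$, so all are on time. Every job given to the side table has been received by $A$ or lies in $E$, and each $i\in E$ has $d_i<b+\ell_*<t+p_i$. So the invariant is preserved.

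For the other direction, let $T$ consist of the non-critical jobs of $S$ processed so far, and the critical jobs $j$ for which Step~1 of time $e_j$ has been performed. We claim that $A[p(T)]\ge w(T)$ throughout. Step~2 preserves this because $S$ is feasible for the due dates $e_j$. Now let $j$ be critical, with batch $I$, date $b$ and $t=e_j$. By Lemma~\ref{lem:critical}, the set $S_{<t}$ has size less than $b$. It consists of the set $T$ at the moment of copying, together with non-critical jobs processed since then.

If $I$ is medium, then $C$ has an entry of at least $w(S_{<t}\setminus I)$ at position $p(S_{<t}\setminus I)$, and $f_t$ accounts for $(S_{<t}\cap I)\cup\{j\}$. If $I$ is large and $S\cap Z=\{j\}$, then $C_Z[t-p_j]\ge w(S_{<t})$. In both cases some proposal for time $t=p(S_{<t})+p_j$ is at least $w(S_{<t})+w_j$, as required. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
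It remains to implement the algorithm in time $\Ot(N^2/L^\delta)$.

\smallskip
\emph{Lazy tables.} Each table has a parameter $\lambda$, equal to $L_*$ for side tables of large batches and to $L$ otherwise. At time $t$, the main table is represented by:
\begin{itemize}
\item an array $B$ on $[0,t_0]$, where $t-\lambda\le t_0\le t$;
\item a list $Q$ of at most $\lambda$ pending jobs, each of size at most $\lambda$, and its profile;
\item the entries at positions $(t_0,t]$, stored explicitly.
\end{itemize}
The entry at $y\le t_0$ is $(B\oplus Q)[y]$, and can be read in time $O(\lambda^2)$. This representation is valid because later truncations and proposals do not affect positions up to $t_0$. Side tables are stored in the same way, with $t_0$ fixed at $b$ and no explicit entries.

To receive one job, we update the explicit entries using $O(\lambda)$ reads. We then add the job to $Q$ if its size is at most $\lambda$, and otherwise apply it to $B$ in time $O(N)$. A \emph{flush} applies $Q$ to $B$ by Theorem~\ref{thm:batch}, empties $Q$, and moves the explicit entries into $B$. It takes time $\Ot(N\lambda^{1-\delta})$. We flush when there are $\lambda$ pending jobs or $\lambda$ explicit entries, and before copying. Batches of a class $s\le\lambda$ are received job by job. All other batches, and the sets $(I\setminus Z)\cup E$, are applied by Theorem~\ref{thm:batch} after a flush.

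Consider a sequence of tables with the same $\lambda$ and disjoint lifetimes. Class $s$ has $O(N/s)$ batches, and there are $O(L_*^3)$ large batches. So apart from $O(N)$ time for each special job that is received individually, maintaining the sequence takes time
\[
\Ot\big(N^2/\lambda^\delta+N\lambda^3+L_*^3N^{2-\delta}\big)=\Ot(N^2/\lambda^\delta).
\]
The tables with $\lambda=L$ form $O(\log N)$ such sequences, and by~\eqref{eq:special} they cost $\Ot(N^2/L^\delta)$ in total. The tables with $\lambda=L_*$ form $O(L^7\log N)$ sequences. The only special jobs they receive individually have size at most $\ell_*$. By~\eqref{eq:special}, each of these sequences costs $\Ot(N^2/L^8)$.

\smallskip
\emph{Proposals.} For a medium batch $I$, group the jobs by due date and size, and sort the at most $\min\{|I|,s^2\}$ groups by due date. For each group, use (F1) to compute the profile on $[0,W_I]$ of all groups up to it, and also this profile with the heaviest job of the group forced into the set. The tables $f_t$ are suffix maxima of the latter tables. This takes time $\Ot(|I|+\min\{|I|,s^2\}\cdot W_I)$. The proposals of the batch then take time $O(sW_IL^2)$.

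For a class $s>N^{1/8}$, these bounds sum to $\Ot(NWL^2)=\Ot(N^2/L)$. For a smaller class we have $W_I\le s|I|$, and they sum to $\Ot(Ns^3L^2)$, which is smaller. Finally, each large job makes $O(\ell_*\log N)$ proposals, each costing $O(L_*^2)$, for a total of $\Ot(N^2/L_*)$. \qed
\end{proof}

\subsection{From batch updates to convolution}\label{sec:batch}

We now prove Theorem~\ref{thm:batch}. Let $\kappa=2\delta$, so that $\rho=2-3\kappa$. The heart of the proof is the following special case.

\begin{lemma}\label{lem:core}
If the jobs in $I$ have distinct sizes in $(s/2,s]$, and $s\le2\Lambda$, then $A\oplus I$ can be computed on $[0,\Lambda]$ in randomized time $\Ot(\Lambda s^{1-\kappa})$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:batch}]
Split $I$ by size into $O(\log s)$ dyadic ranges. While some range has at least $s^{1-\delta}$ distinct sizes, remove one job of each of its sizes and apply these jobs by Lemma~\ref{lem:core}. This happens at most $|I|/s^{1-\delta}$ times, each at cost $\Ot(\Lambda s^{1-2\delta})$. Only $\Ot(s^{1-\delta})$ distinct sizes remain, and we apply them by (F1). \qed
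\end{proof}

We prove Lemma~\ref{lem:core} in the rest of this section, and may assume that $s$ is large. An optimal subset of $I$ is close to a greedy one, but its greedy threshold varies with the position in the table. We will locate the thresholds by an uncrossing argument, in the spirit of monotone matrix searching~\cite{SMAWK} and near-convex convolution~\cite{BC}. Here uncrossing works only within residue classes, and their moduli depend on the thresholds.

\subsubsection{Packets and labels.}
Let $r=\lceil s^{1-\kappa}\rceil$. Sort $I$ by decreasing efficiency, cut it into runs of $r$ jobs, and apply Lemma~\ref{lem:packet} to each full run. The discarded jobs and the last partial run amount to $O(r)$ jobs. We apply them to $A$ one by one and remove them from $I$. What remains are \emph{packets} $Y_1,\dots,Y_h$, where $h\le s^\kappa$. Packet $Y_i$ has at least $r/2$ jobs, total size in $[rs/4,rs]$, and a divisor $a_i\le\mu:=\lceil2s^\kappa\rceil$. Put
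\[
M_i=p(Y_1\cup\dots\cup Y_i),\qquad q=\lceil4c_1s^2/r\rceil=O(s^{1+\kappa}),\qquad z=\lfloor rs/16\rfloor .
\]
For each attainable size $\Delta$, fix a set $X(\Delta)\subseteq I$ of this size that maximizes $\hat w$. The \emph{label} of $\Delta$ is the least $\sigma\ge1$ with $\Delta\le M_\sigma$.

\begin{lemma}\label{lem:greedy}
Let $\Delta$ have label $\sigma$. The jobs of $X(\Delta)$ in packets after $Y_{\sigma+2}$ have total size less than $q$, and so do the jobs missing from $X(\Delta)$ in packets before $Y_{\sigma-2}$.
\end{lemma}

\begin{proof}
Suppose that the first bound fails. By Lemma~\ref{lem:exchange} and optimality, fewer than $r/4$ jobs of $Y_{\sigma+2}$ are unused, so at least $r/4$ are used. By the same lemma, the unused jobs in earlier packets have total size less than $q$. Thus $\Delta>M_{\sigma+1}-q>M_\sigma$, a contradiction. Symmetrically, if the second bound fails, then at least $r/4$ jobs of $Y_{\sigma-2}$ are unused, and $\Delta<M_{\sigma-2}+q<M_{\sigma-1}$. \qed
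\end{proof}

Let $I_\sigma$ be the union of the packets $Y_i$ with $|i-\sigma|\le2$, and let $m_\sigma$ be the gcd of their divisors. Let $g_\sigma$ be the profile of $I\setminus I_\sigma$, restricted to sets that obey the two bounds of Lemma~\ref{lem:greedy}. It has length $O(q)$. We compute it in time $\Ot(q^\rho)$ by applying (F3) to the added jobs and to the missing jobs, and convolving the results.

Replace $-\infty$ in $A$ on $[0,\Lambda]$ by a sufficiently negative integer, to be undone at the end. For a position $t$, let $\Delta(t)$ be the smallest size of a set attaining $(A\oplus I)[t]$, and let $\sigma(t)$ be its label. By Lemma~\ref{lem:greedy},
\begin{equation}\label{eq:label}
(A\oplus I)[t]\ \ge\ \big((A\star g_\sigma)\oplus I_\sigma\big)[t],\quad\text{with equality for }\sigma=\sigma(t).
\end{equation}
If $\Lambda<z$, then all labels $\sigma(t)$ equal $1$, and we evaluate~\eqref{eq:label} in time $\Ot((\Lambda+q)q^{\rho-1}+\Lambda r)=\Ot(\Lambda s^{1-\kappa})$.

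Otherwise, pad the table with such negative entries so that it consists of $H=O(\Lambda/z)$ \emph{blocks} of $z$ positions. Only labels up to $\min\{h,H\}$ occur. We compute all their tables $A\star g_\sigma$ in time $\Ot(h\Lambda q^{\rho-1})=\Ot(\Lambda s^{1-\kappa})$. We cannot afford to apply every $I_\sigma$ everywhere, so we next determine where each is needed. Write $G(\sigma,\sigma')=\gcd(a_{\sigma+3},\dots,a_{\sigma'-3})$.

\begin{lemma}\label{lem:uncross}
Let $k\ge8$, let $t$ lie in block $\beta$, and let $t'$ lie in block $\beta+k$. If $\sigma(t)\le\sigma$ and $\sigma(t')\ge\sigma+k$, then $t\not\equiv t'$ modulo $G(\sigma,\sigma+k)$.
\end{lemma}

\begin{proof}
Otherwise $t'-t=\sum_ix_i$, where $i$ ranges over the $k-5$ indices $\sigma+3,\dots,\sigma+k-3$, and $x_i$ is an integer multiple of $a_i$. As $(k-1)z<t'-t<(k+1)z$, the average of the $x_i$ lies in $[z,3z]$. Let $i^*$ be the last index. By moving multiples of $a_ia_{i^*}$ between $x_i$ and $x_{i^*}$, we bring every $x_i$ within $h\mu^2$ of the average. Then all $x_i$ lie in $[q,4z-3q]$.

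Let $X=X(\Delta(t))$ and $X'=X(\Delta(t'))$. By Lemma~\ref{lem:greedy}, the set $Y_i\cap(X'\setminus X)$ misses jobs of $Y_i$ of total size less than $2q$, and hence at most $4q/s\le\sqrt s/2$ jobs. By Lemma~\ref{lem:packet} it has a subset of size $x_i$. So there is a set $U\subseteq X'\setminus X$ with $p(U)=t'-t$.

Now use $X\cup U$ for position $t'$, and $X'\setminus U$ for position $t$. Together they use the same two entries of $A$ and have the same weight as $X$ and $X'$. So both choices are optimal. But
\[
p(X\cup U)\le M_\sigma+(k+1)z<M_{\sigma+k-1}<\Delta(t'),
\]
which contradicts the minimality of $\Delta(t')$. \qed
\end{proof}

\subsubsection{Samples and tiles.}
The first $\mu^2$ positions of each block are \emph{samples}. The profile of $I$ on $[0,\Lambda]$ is the maximum of the tables $g_\sigma\oplus I_\sigma$, and is computed in time $O(Hr^2s)=O(\Lambda r)$. By scanning it, we find $\sigma(t)$ for all samples $t$ in time $O(H\mu^2s^2)=O(\Lambda s^{3\kappa})$.

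A \emph{tile} $(\beta,\sigma,c)$ consists of a block, a label, and a residue modulo $m_\sigma$. We \emph{discard} it if for some $k\ge8$ there is a sample $t^*$ such that
\begin{itemize}
\item $t^*$ lies in block $\beta+k$, $\sigma(t^*)\ge\sigma+k$, and $G(\sigma,\sigma+k)$ divides both $m_\sigma$ and $t^*-c$; or
\item $t^*$ lies in block $\beta-k$, $\sigma(t^*)\le\sigma-k$, and $G(\sigma-k,\sigma)$ divides both $m_\sigma$ and $t^*-c$.
\end{itemize}
All tests take time $\Ot(Hh^2\mu^3)=\Ot(\Lambda)$. By Lemma~\ref{lem:uncross}, for every $t$ in block $\beta$, the tile $(\beta,\sigma(t),t\bmod m_{\sigma(t)})$ survives. A \emph{diagonal} is the set of tiles with a given value of $\beta-\sigma$.

\begin{lemma}\label{lem:diagonal}
On each diagonal, the sum of $1/m_\sigma$ over the surviving tiles is $O(\log s)$.
\end{lemma}

\begin{proof}
For an integer $x$, consider the surviving tiles of the diagonal with $c\equiv x\pmod{m_\sigma}$. The sum is the average of their number over all $x$ modulo $\mathrm{lcm}(m_1,\dots,m_h)$, so it suffices to bound this number for a fixed $x$. These tiles have distinct labels. Let $\sigma^*$ be the median label and $\beta^*$ its block. Choose a sample $t^*$ in block $\beta^*$ that is congruent to $x$ modulo $a_{\sigma^*-3}$ and modulo $a_{\sigma^*+3}$, omitting an index that is out of range.

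Suppose that $\sigma(t^*)\ge\sigma^*$, and consider one of our tiles with $\sigma\le\sigma^*-8$. The number $G(\sigma,\sigma^*)$ divides $t^*-x$. If it also divided $m_\sigma$, the tile would have been discarded. Hence $\gcd(m_\sigma,G(\sigma,\sigma^*))\le G(\sigma,\sigma^*)/2$, and so $G(\sigma',\sigma^*)\le G(\sigma,\sigma^*)/2$ for all $\sigma'\le\sigma-5$. As these numbers lie in $[1,\mu]$, only $O(\log\mu)$ of our labels are below the median. If $\sigma(t^*)<\sigma^*$, the second discarding rule bounds the number of labels above the median in the same way. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:core}]
For each surviving tile $(\beta,\sigma,c)$, evaluate the right side of~\eqref{eq:label} at all $t\equiv c\pmod{m_\sigma}$ in block $\beta$. Keep the largest value found for each $t$; by~\eqref{eq:label} it equals $(A\oplus I)[t]$. The set $I_\sigma$ has at most $5r$ jobs, their sizes are multiples of $m_\sigma$, and their total size is $O(z)$. So a tile involves $O(z/m_\sigma)$ entries of $A\star g_\sigma$, and applying the jobs one by one takes time $O(rz/m_\sigma)$. There are at most $2H$ diagonals, so by Lemma~\ref{lem:diagonal} the total is $O(Hrz\log s)=\Ot(\Lambda s^{1-\kappa})$. \qed
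\end{proof}

\section{Scheduling Bounds in Terms of Processing Times}

We now prove Theorems~\ref{thm:P} and~\ref{thm:lower}. Under the constraint $Rej\le R$, each job $j$ may be rejected at cost $w_j$, and the total cost may not exceed $R$. The remaining jobs are scheduled to minimize the maximum tardiness $T_{max}$, the makespan $C_{max}$ under release dates $r_j$, or the number $\sum U_j$ of tardy jobs.

\subsection{Upper Bounds}

\subsubsection{\boldmath$1||\sum w_jU_j$}
We use a recursion familiar from counting lattice paths under a staircase. Write $[j]=\{1,\dots,j\}$. A call receives an interval $I=(a,b]$ of jobs, and a table $A$ whose finite entries are weights of feasible subsets of $[a]$, indexed by size. It returns such a table for $[b]$.

If $|I|=1$, it returns $A\oplus I$ truncated at $d_b$. Otherwise it splits $A$ into a \emph{low part}, at positions up to $d_{a+1}-p(I)$, and a \emph{high part}. Every subset of $I$ can be appended to a set from the low part, so we apply $\oplus\,I$ to this part. The high part is passed recursively through the first $\lfloor|I|/2\rfloor$ jobs of $I$, and then through the rest. The call returns the entrywise maximum of the two results.

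The high part has length at most $p(I)$, so both recursive calls receive tables of length at most $2p(I)$. Hence all tables together have length $O(P\log n)$. Using (F1) for each size gives the deterministic bound $\Ot(P\cdot p_\#)$, and clearly $p_\#\le\sqrt{2P}$.

For the randomized bound we treat the low part faster, preserving only one optimal solution. We may assume that $s=P_{max}$ is large. Put $r=\lceil s^{2-2/\rho}\rceil$ and $q=\lceil c_1s^2/r\rceil\ge s$. Let $y\in[0,1]^n$ maximize $\sum\hat w_jy_j$ subject to $\sum_{i\le j}p_iy_i\le d_j$ for all $j$, and call $j$ \emph{tight} if its constraint holds with equality. The usual greedy algorithm finds $y$ in time $\Ot(n)$: add the jobs in order, and evict the least efficient fractions whenever a constraint is violated. Rounding the fractional coordinates from left to right gives a feasible set $F$ that agrees with $y$ on its integral coordinates and satisfies
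\[
0\le\sum_{i\le j}p_iy_i-p(F\cap[j])<s\quad\text{for all }j.
\]
Among the feasible sets maximizing $\hat w$, let $S$ minimize $|S\triangle F|$. Call the jobs of $S\setminus F$ \emph{added} and those of $F\setminus S$ \emph{removed}. Let $D_j=p(S\cap[j])-p(F\cap[j])$. Note that $D_j<q$ if $j$ is tight or $j=0$.

Call a nonempty set $U\subseteq S\triangle F$ \emph{reversible} if $S\triangle U$ is feasible and $p(U\cap S\cap[j])\le p(U\cap F\cap[j])$ for all tight $j$. No such set exists. Indeed, we could slightly increase $y$ on $U\cap S$ and decrease it by the same amount on $U\cap F$, so $\hat w(U\cap S)\le\hat w(U\cap F)$. Then $S\triangle U$ would be optimal and closer to $F$.

Call $I=(a,b]$ \emph{loose} if $p(S\cap[a])+p(I)\le d_{a+1}$, which means that $S\cap[a]$ belongs to the low part.

\begin{lemma}\label{lem:loose}
If $I$ is loose, then its added jobs have fewer than $r$ distinct sizes or total size less than $4q$. The same holds for its removed jobs.
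\end{lemma}

\begin{proof}
If some $j\in I$ is tight, then $p(S\cap[a])+p(I)\le d_j<p(F\cap[b])+q$, and so
\begin{equation}\label{eq:tight}
D_a+p(I\setminus F)<q .
\end{equation}
Below, to \emph{match} two sets means to let $U$ be the union of the two subsets given by Lemma~\ref{lem:exchange}. In every case, passing from $S$ to $S\triangle U$ does not increase the load at index $a$, or does not increase it at index $b$. As $I$ is loose, the constraints inside $I$ therefore hold.

Suppose that the added jobs of $I$ violate the claim. If $D_a\le-2q$, let $i$ be the last index before $a$ with $D_i>-q$. Match the added jobs of $I$ with the removed jobs of $(i,a]$, which have total size above $q$. As $D_j\le-q$ on $(i,a]$ and $F$ is feasible, this gives a reversible set. Thus $D_a>-2q$, and by~\eqref{eq:tight} no index in $I$ is tight. If no later index is tight either, then a single added job of $I$ is reversible. Otherwise let $i$ be the first tight index after $b$. Since $D_i<q$, the removed jobs of $(a,i]$ have total size above $q$. Matching the added jobs of $I$ with them gives a reversible set, a contradiction.

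Suppose next that the removed jobs of $I$ violate the claim, and that $D_b\le-2q$. If $D_j\le-q$ for all $j>b$, then a single removed job of $I$ is reversible. Otherwise let $i>b$ be the first index with $D_i>-q$. Matching the removed jobs of $I$ with the added jobs of $(b,i]$ gives a reversible set. Thus $D_b>-2q$. No index in $I$ is tight, as~\eqref{eq:tight} would give $D_b<-3q$. Let $i\le a$ be the last tight index, or $0$ if there is none. Since $D_i<q$, the added jobs of $(i,b]$ have total size above $q$. Matching the removed jobs of $I$ with them again gives a reversible set. \qed
\end{proof}

Sort $I\setminus F$ by decreasing efficiency and $I\cap F$ by increasing efficiency. In each list, the longest prefix with at most $2r$ distinct sizes is \emph{near}, and the rest is \emph{far}. If $I$ is loose, then its added far jobs have total size less than $4q$. Otherwise, by Lemma~\ref{lem:loose}, the near jobs of $I\setminus F$ outside $S$ would have at least $r$ distinct sizes, and Lemma~\ref{lem:exchange} would improve $S$. Symmetrically, the removed far jobs have total size less than $4q$.

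So for the low part it suffices to apply the near jobs by (F1), and to convolve with the profile of the far jobs restricted by these two bounds. This profile has length $O(q)$ and is computed by (F3) and (F2). If there are far jobs, then $p(I)\ge r^2\ge q$. A call on a table of length $\Lambda$ therefore takes time $\Ot((\Lambda+p(I))(r+q^{\rho-1}))$, apart from recursion. Since $q^{\rho-1}=O(r)$, the total is $\Ot(Pr)$.

\subsubsection{\boldmath$1|Rej\le R|T_{max}$ and $1|r_j\ge0,Rej\le R|C_{max}$}
Maximum tardiness $T$ is achievable exactly if the $1||\sum w_jU_j$ instance with due dates $d_j+T$ has optimum at most $R$. By reversing time, makespan $C$ is achievable exactly if the same holds for the due dates $C-r_j$. Binary search completes the proof of Theorem~\ref{thm:P}. \qed

\subsection{A Lower Bound}

\subsubsection{\boldmath$1|Rej\le R|\sum U_j$}
As in~\cite{NP}, we view a $3k$-clique as a triangle of $k$-tuples. As in~\cite{ABHS}, we keep gadgets apart by making earlier machine time more valuable. The new ingredient is that the number of tardy jobs remembers the first corner of the triangle.

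\begin{proof}[of Theorem~\ref{thm:lower}]
Let the graph have vertices $0,\dots,v-1$ and nonnegative edge weights. We decide whether it has a $3k$-clique of weight at most $\tau$. Give loops and missing edges weight $\Gamma=\tau+1$. Identify $k$-tuples of vertices with the integers in $[0,M)$, where $M=v^k$, written in base $v$. Let $c(u)$ be the weight inside tuple $u$, and $c(u,x)$ the weight between $u$ and a vertex $x$.

Divide time into \emph{slots} of length $Q=4M+1$. A job has a \emph{span} $(\alpha,\beta]$ of slots, an \emph{offset} $o\ge0$, a \emph{limit} $\bar o$ and a \emph{penalty} $\pi$. By default $o=\pi=0$ and $\bar o=4M$. Its size is $(\beta-\alpha)Q+o$ and its due date is $\beta Q+\bar o$. There are five consecutive phases.

Phase $0$ consists of $M$ spans of $6$ slots, and phase $4$ of $M$ spans of $12$ slots. Each of these spans carries a \emph{marked} job with $o=1$ and an unmarked job. The latter has $\pi=4\Gamma$ in phase $0$ and $\pi=\Gamma$ in phase $4$.

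Phase $i\in\{1,2,3\}$ has $T=3(k+1)M$ slots, which we count from its start. It has a job $(a,a+3]$ for each $a\not\equiv1\pmod3$ with $0\le a<T-3$, and a job $(T-1,T]$. For each tuple $u$, writing $a=3(k+1)u$, it also has:
\begin{itemize}
\item an \emph{entry job} $(a,a+1]$ with $o=M-u$, $\bar o=iM$ and $\pi=c(u)+(5-i)\Gamma u$;
\item for each $l\in[k]$ and each vertex $x$, a \emph{digit job} $(a+3l-2,a+3l+1]$ with $o=xv^{l-1}$ and $\pi=c(u,x)-(4-i)\Gamma xv^{l-1}$;
\item an \emph{exit job} $(a+3k+1,a+3k+2]$.
\end{itemize}
A chain of spans that covers phase $i$ contains exactly one entry job, say for tuple $u_i$, and then $k$ digit jobs, which spell a tuple $z_i$.

Let $E=3T+1$. Slots have \emph{price} $2E$ in phase $0$, price $E$ in phase $4$, and prices $2E-1,\dots,E+1$ in between. Let $\Phi$ be the total price, and let $B=2\sum|\pi|+\Gamma$, summing over all jobs. The \emph{value} of a job is $B$ times the price of its span, minus its penalty. Every marked job has value $\theta=12EB$, and all other values lie in $[1,\theta-\Gamma]$. Put $V=B\Phi-4\Gamma M-\tau$, and let $R$ be the total value of the unmarked jobs minus $(V-\theta M)$. Rejecting an unmarked job costs its value, and rejecting a marked job costs $R+1$. We ask for a schedule with at most $M$ tardy jobs. The instance has $n=O(v^{k+1})$ and $P_{max}=O(v^k)$.

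Suppose that such a schedule exists, and that $m$ marked jobs are on time. There are $2M$ marked jobs and none is rejected, so $m\ge M$ and at most $m-M$ unmarked jobs are tardy. The on-time jobs therefore have value at least
\begin{equation}\label{eq:value}
(V-\theta M)-(m-M)(\theta-\Gamma)+\theta m=V+\Gamma(m-M).
\end{equation}
Concatenate their spans in the order of the schedule, starting at slot boundary $0$. Offsets are nonnegative and limits are less than $Q$, so no span moves to the right. As prices are nonincreasing, the total price of the original spans is at most $\Phi$. By~\eqref{eq:value} and the choice of $B$ it equals $\Phi$. Thus phases $0$ and $4$ are each filled by $M$ of their own jobs, and each middle phase is covered by a chain of spans.

Let $z_0$ be the number of on-time marked jobs in phase $0$, and $M-u_4$ their number in phase~$4$. Put $\gamma_i=\sum_{l=1}^i(u_l-z_{l-1})$. The accumulated offset is $iM-\gamma_i$ after the entry job of phase $i\le3$, and $4M-\gamma_4$ at the end. The limits give $\gamma_i\ge0$ for all $i$. The penalties sum to
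\[
4\Gamma M+\Gamma(\gamma_1+\dots+\gamma_4)+c^*,\qquad\text{where}\quad c^*=\sum_{i=1}^3\Big(c(u_i)+\sum_{x\in z_i}c(u_i,x)\Big).
\]
So~\eqref{eq:value} yields $c^*+\Gamma(\gamma_1+\dots+\gamma_4+m-M)\le\tau$. Hence all $\gamma_i$ vanish and $m=M$. This means $z_1=u_2$, $z_2=u_3$ and $z_3=u_4=z_0=u_1$. Therefore $u_1,u_2,u_3$ form a clique of weight $c^*\le\tau$.

Conversely, given such a clique, select $u_1$ marked jobs in phase $0$, select $M-u_1$ marked jobs in phase $4$, and fill the other spans of these phases with unmarked jobs. In the middle phases select the chains for $(u_1,u_2)$, $(u_2,u_3)$ and $(u_3,u_1)$. These jobs are all on time and have value at least $V$. We let the other $M$ marked jobs be tardy and reject the rest, at cost at most $R$. \qed
\end{proof}

\section{Conclusion}

We have shown that $1||\sum w_jU_j$, like Knapsack, reduces to $(\min,+)$-convolution. As a result, the Lawler--Moore algorithm can be improved by a polynomial factor both for $d_{max}=\Theta(n)$ and for $P_{max}=\Theta(n)$.

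Several gaps remain. Theorem~\ref{thm:main} keeps only a small part of the saving for convolution, and one would like time $\Ot((n+d_{max})^\rho)$. Theorem~\ref{thm:lower} indicates that not all problems from~\cite{ABHS} have $\Ot(n\cdot P_{max})$-time algorithms, but we do not know whether $1||\sum w_jU_j$ or $P_2||\sum U_j$ has one. The question from~\cite{JSW} of solving $1||\sum w_jU_j$ in time $\Ot(n+d_{max}\cdot P_{max})$ also stays open; Theorem~\ref{thm:P} answers it when $P=\Ot(d_{max})$.

\end{document}
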